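\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\Lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fcan}{\mathcal{F}_{\mathrm{can}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
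\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Wedge}{{\textstyle\bigwedge^2}}
\newcommand{\Bid}{{\textstyle\bigcap^2}}

\begin{document}

\title[Rank-two Euler systems by maximal minors]
{Rank-two Euler systems for symmetric squares by maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge7$ be a prime and $f$ a newform of level prime to $p$ with $a_p(f)=0$.
We give a short construction of a rank-two Euler system for twists of the
symmetric square of $f$. Its elements are maximal minors of a matrix of
relations, and the norm relations come from expanding a determinant. We recover
the main theorem of B\"uy\"ukboduk and Lei without Beilinson--Flach elements
and without determinants of complexes. Our system lies in Rubin's lattice. We
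also prove that, for $\Zp$-coefficients and the usual set of Kolyvagin primes,
this lattice cannot be replaced by the exterior square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of
\cite{BL}. Fix a prime $p\ge7$ and a normalised cuspidal newform $f$ of weight
$k+2$, level $N$ and nebentype $\epsilon_f$, with $p>k+1$, $p\nmid N$ and
$a_p(f)=0$. Fix also an even Dirichlet character $\chi$ whose conductor $N_\chi$
is prime to $p$, and an even integer $j\in[1,k+1]$. Let $E/\Qp$ be a finite
extension containing the coefficients of $f$ and the values of $\chi$, with ring
of integers $\cO$ and maximal ideal $\mathfrak p$. If $R_f$ is a stable lattice
in Deligne's representation $W_f$, we put
\[
T=\Sym^2R_f^*(1-j+\chi),\qquad V=T\otimes_\cO E,\qquad
\overline T=T/\mathfrak pT .
\]
We write $\Frob_\ell$ for an arithmetic Frobenius and $\Fr_\ell$ for its
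inverse. As in \cite[\S3.1]{LZ}, we have $\chi(\Frob_\ell)=\chi(\ell)$ and
$\det W_f^*=\epsilon_f\chi_{\rm cyc}^{k+1}$.

Let $\Gamma_1$ be the Galois group of the cyclotomic $\Zp$-extension of $\QQ$.
Set $\LL=\cO[[\Gamma_1]]$, $K=\mathrm{Frac}(\LL)$ and
$\TT=T\otimes_\cO\LL^\iota$, where $G_\QQ$ acts on $\LL^\iota$ by the inverse of
the tautological character. Let $\cR$ be the set of all square-free positive
integers prime to $pNN_\chi$. For $r\in\cR$, let $\QQ(r)$ be the maximal
$p$-subextension of $\QQ(\mu_r)/\QQ$, and put
\[
\Delta_r=\Gal(\QQ(r)/\QQ),\qquad \LL_r=\LL[\Delta_r],\qquad H_r=H^1(\QQ(r),\TT).
\]
Exterior powers of $H_r$ are taken over $\LL_r$. A collection $\{z^{(r)}\}$ is an
Euler system of rank two if, for every prime $\ell$ such that $r\ell$ is in the
index set,
\begin{equation}\label{eqn:ES}
\cor^{\otimes2}_{\QQ(r\ell)/\QQ(r)}\big(z^{(r\ell)}\big)=P_\ell(\Fr_\ell)\,z^{(r)} .
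\end{equation}
Here $P_\ell(X)=\det(1-\Fr_\ell X\mid V^*(1))$, evaluated at the image of
$\Fr_\ell$ in $\Delta_r\times\Gamma_1$. Following Rubin \cite[\S1.2]{Ru96}, we
consider the lattice
\[
\Bid H_r=\big\{z\in K\otimes_\LL\Wedge H_r:\ (\varphi\wedge\varphi')(z)\in\LL_r
\text{ for all }\varphi,\varphi'\in\Hom_{\LL_r}(H_r,\LL_r)\big\}.
\]
It equals $\Wedge H_r$ whenever $H_r$ is free over $\LL_r$. The hypotheses of
\cite{BL} are the following.
\begin{itemize}
\item[($\Psi_1$)] For some $u\in(\ZZ/NN_\chi\ZZ)^\times$, the value $\chi(u)$ is
a square and $\epsilon_f\chi(u)$ is not $\pm1$, both modulo $\mathfrak p$.
\item[($\Psi_2$)] $\epsilon_f\chi(p)\ne1$ and $p\nmid\phi(N)\phi(N_\chi)$.
\item[(\textbf{Im})] The image of $G_\QQ$ acting on $W_f$ contains a conjugate of
$\SL_2(\Zp)$.
\item[(\textbf{SD})] $H^1_{\Fcan^*}(\QQ,T^\vee(1))=0$, where $\Fcan$ is the
canonical Selmer structure of \cite[Definition 3.2.1]{MR}.
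\end{itemize}

\begin{lthm}\label{thm:A}
Assume \textup{(\textbf{Im})}. There is a collection $z^{(r)}\in\Bid H_r$,
indexed by all $r\in\cR$, which satisfies \eqref{eqn:ES} and has $z^{(1)}\neq0$
if $H_1$ has $\LL$-rank two. This rank condition follows from
\textup{(\textbf{SD})}, except possibly when $j=k+1$ and $\epsilon_f\chi(p)=\pm1$.
\end{lthm}

The next statement is \cite[Theorem A]{BL}, with no exceptional case. Its index
set $\cN_\chi\subset\cR$ is recalled in Definition~\ref{def:primes}.

\begin{lcor}\label{cor:B}
Under $(\Psi_1)$, $(\Psi_2)$, \textup{(\textbf{Im})} and \textup{(\textbf{SD})},
there is a collection $z^{(r)}\in\Wedge H_r$, indexed by $r\in\cN_\chi$, which
satisfies \eqref{eqn:ES} and has $z^{(1)}\ne0$.
\end{lcor}

The index set needs comment. A Kolyvagin prime in \cite{BL} is required to make
$T/(\Frob_\ell-1)T$ free of rank one over $\cO$. By Deligne's theorem no prime
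does this, so that, read literally, $\cN_\chi=\{1\}$. This is presumably
unintended, and Theorem~\ref{thm:A} does not depend on it. That theorem treats
every level. It gives a non-trivial Euler system in the exterior squares over
\emph{any} set of levels on which $H_r$ is free of rank two, and this freeness is
the starting point of the proof in \cite{BL} (Theorem 3.2 there).

The usual requirement on a Kolyvagin prime is that $T/(\Frob_\ell-1)T$ be cyclic;
compare \cite[Theorem 3.2.4]{MR}. Let $\cN'_\chi$ be the index set obtained by
asking that it be cyclic and non-zero. Over $\cN'_\chi$ we obtain a system in
Rubin's lattice, and we do not obtain one in the exterior square. The following
result shows that this cannot be improved in general.

\begin{lthm}\label{thm:C}
Assume $(\Psi_1)$, \textup{(\textbf{Im})} and $\cO=\Zp$. If elements
$z^{(r)}\in\Wedge H_r$, indexed by $r\in\cN'_\chi$, satisfy \eqref{eqn:ES}, then
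they are all $\LL$-torsion. In particular, $z^{(1)}=0$.
\end{lthm}

The proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:B} do not use
Theorem~\ref{thm:C}.

\begin{remark}
Given $(\Psi_2)$, the case left open in Theorem~\ref{thm:A} is $j=k+1$ with
$\epsilon_f\chi(p)=-1$. There we prove $z^{(1)}\neq0$ for the system over $\cR$
only under the rank condition, which is the weak Leopoldt conjecture for $T$. We
also make no claim about the relation of our system to Beilinson--Flach elements
or to $L$-values.
\end{remark}

Euler systems of higher rank were introduced by Perrin-Riou \cite{PR}. The
construction in \cite{BL} starts from the signed Beilinson--Flach classes of
\cite{BLV}, and uses signed Coleman maps, an Euler system bound and a control
theorem in the tame direction. The work closest to ours is that of Burns and Sano
\cite[\S2]{BS}. They produce Euler systems in Rubin's lattice for very general
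representations, from the determinants of perfect complexes and exact triangles
relating them. Sakamoto and Kurihara \cite{SK} use the $\LL$-adic form of that
construction. The existence assertion in Theorem~\ref{thm:A} is a case of this
theory, and the idea of obtaining Euler systems from determinants belongs to it.

Our contribution to Theorem~\ref{thm:A} is the proof, which works with $H^1$
alone. We represent $H^1$ by a module, in imitation of Mazur's deformation rings
\cite{Maz}. Each tame prime then adds three generators and three relations, much
as in Koch's presentations of Galois groups \cite{Koch}, and the determinant of
this $3\times3$ block is the Euler factor. The construction needs no complexes,
determinant functors or duality theorems. As for Theorem~\ref{thm:C}, Burns and
Sano already argued, following Mazur and Rubin, that Rubin's lattice is the right
target, but we know of no earlier proof that the exterior square fails. The
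Chebotarev argument in our proof is of the standard kind \cite[\S3.6]{MR}; see
\cite{Xu} for a recent use of such arguments to bound images of corestriction.

\section{Galois cohomology computations}

We assume (\textbf{Im}) from now on.

\begin{lemma}\label{lem:image}
In a suitable basis of $R_f^*$, the image of $G_{\QQ^{\rm ab}}$ contains
$\SL_2(\Zp)$. Hence $\overline T$ is absolutely irreducible as a representation
of $G_{\QQ^{\rm ab}}$.
\end{lemma}
\begin{proof}
The group $\SL_2(\Zp)$ spans $M_2(\cO)$ over $\cO$, so every lattice in $E^2$
that it preserves is homothetic to $\cO^2$. Moreover, $\SL_2(\Zp)$ is
topologically perfect, and the symmetric square of the standard representation of
$\SL_2(\mathbb F_p)$ is absolutely irreducible.
\end{proof}

For $r\in\cR$, let $G_r$ be the Galois group of the maximal extension of $\QQ$
unramified outside $pNN_\chi r\infty$. For a $\LL_r$-module $M$, let $T(M)$ be
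$T\otimes_\cO M$, with $g\in G_r$ acting by $g\otimes[g]^{-1}$, where $[g]$ is the
image of $g$ in $\Delta_r\times\Gamma_1$. A basis of $T$ identifies $T(M)$ with
$M^3$. Classes in cyclotomic Iwasawa cohomology are unramified outside $p$
\cite[Appendix B.3]{Ru00}. Shapiro's lemma therefore gives
$H_r=H^1(G_r,T(\LL_r))$, and corestriction is induced by the projection
$\pi:\LL_{r\ell}\to\LL_r$.

\begin{proposition}\label{prop:Y}
There is a finitely generated $\LL_r$-module $Y_r$ such that
\[
\Hom_{\LL_r}(Y_r,M)=H^1(G_r,T(M)),
\]
naturally in the finitely generated $\LL_r$-module $M$.
\end{proposition}
\begin{proof}
Let $D$ be the Pontryagin dual of $\LL_r$, and let $Y_r$ be that of
$H^1(G_r,T(D))$. The ring $\LL_r$ is local and $H^0(\QQ,\overline T)=0$, so
$H^0(G_r,T(M))=0$ for every discrete $\LL_r$-module $M$. Thus $H^1(G_r,T(-))$ is
left exact on discrete modules, as is $\Hom_{\rm cts}(Y_r,-)$. The two functors
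agree on the injective module $D$, compatibly with $\End(D)=\LL_r$. Every finite
module is the kernel of a map $D^a\to D^b$, so they agree on finite modules. Since
$H^1(G_r,\overline T)$ is finite, $Y_r$ is finitely generated. The general case
follows by taking inverse limits.
\end{proof}

In particular, $H_r=\Hom_{\LL_r}(Y_r,\LL_r)$. As $\LL$ is regular local of
dimension two, the dual module $H_1$ is free.

\begin{lemma}\label{lem:minors}
The module $Y_1$ has rank at least two. If $Y_r$ is generated by $n$ elements,
then every $(n-1)\times n$ matrix whose rows are relations among them has all its
maximal minors equal to zero.
\end{lemma}
\begin{proof}
Let $\rho$ be a finite order character of $\Delta_r\times\Gamma_1$. Since $\rho$
and $\chi$ are even and $1-j$ is odd, complex conjugation acts on
$V\otimes\rho^{-1}$ with eigenvalues $-1,-1,1$. Tate's Euler characteristic
formula $h^1=h^0+h^2+\dim V^-$ gives $\dim H^1(G_r,V\otimes\rho^{-1})\ge2$. By
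Proposition~\ref{prop:Y}, the specialisation of $Y_r$ at $\rho$ has rank at least
two, so $\rho$ kills the minors in question. An element of $\LL_r$ killed by
every such $\rho$ is zero. This proves the second assertion, and the first is a
consequence.
\end{proof}

The ring $K[\Delta_r]$ is a product of fields. So $K\otimes\Wedge H_r$ is the
module of alternating $K[\Delta_r]$-valued forms on $Y_r$, by the rule
\[
(c\wedge c')(a,b)=c(a)c'(b)-c(b)c'(a).
\]

\begin{lemma}\label{lem:forms}
The lattice $\Bid H_r$ consists of the forms with values in $\LL_r$.
\end{lemma}
\begin{proof}
Evaluation at $a\in Y_r$ is a functional on $H_r$, which gives one inclusion.
Conversely, let $z$ be $\LL_r$-valued and let
$\varphi,\varphi'\in\Hom_{\LL_r}(H_r,\LL_r)$. Then $z(a,-)\in H_r$ for all $a$, so
$c:a\mapsto\varphi(z(a,-))$ belongs to $H_r$. Finally,
$(\varphi\wedge\varphi')(z)=-\varphi'(c)\in\LL_r$; this identity is $K$-linear in
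$z$ and is immediate on pure wedges.
\end{proof}

For $r\mid m$, inflation and Proposition~\ref{prop:Y} give a map $Y_m\to Y_r$,
written $a\mapsto\bar a$. For $c\in H_{r\ell}$ and $a\in Y_{r\ell}$ we have
$(\cor\,c)(\bar a)=\pi(c(a))$. By linearity,
\begin{equation}\label{eqn:cor}
(\cor^{\otimes2}z)(\bar a,\bar b)=\pi\big(z(a,b)\big)
\qquad\text{for all }z\in K\otimes\Wedge H_{r\ell}.
\end{equation}

\section{Construction of the Euler system}

Fix $m\in\cR$, and let $\xi:G_m\to T(Y_m)=Y_m^3$ be a cocycle representing the
identity map of $Y_m$. The class attached to $\varphi:Y_m\to M$ is then that of
$\varphi\circ\xi$.

\begin{defn}
For a prime $\ell\mid m$, choose an element $\sigma_\ell$ of the inertia group
$I_\ell$ which generates its maximal pro-$p$ quotient $\Zp(1)$, and put
$t_\ell=\xi(\sigma_\ell)\in Y_m^3$. Let $A_\ell\in M_3(\LL_m)$ be the matrix of
$1-\ell^{-1}\Frob_\ell$ on $T(\LL_m)$, and let $J_\ell$ be the kernel of
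$\LL_m\to\LL_{m/\ell}$.
\end{defn}

\begin{lemma}\label{lem:tame}
\textup{(i)} For $r\mid m$, the module $Y_r$ is the quotient of
$Y_m\otimes_{\LL_m}\LL_r$ by the entries of the $t_\ell$ with $\ell\mid m/r$.

\textup{(ii)} The entries of $A_\ell t_\ell$ lie in $J_\ell Y_m$, and the image of
$\det A_\ell$ in $\LL_{m/\ell}$ is $P_\ell(\Fr_\ell)$.
\end{lemma}
\begin{proof}
Let $M$ be a finitely generated $\LL_{m/\ell}$-module and $\varphi:Y_m\to M$ a
homomorphism. As $I_\ell$ acts trivially on $T(M)$, the restriction of
$\varphi\circ\xi$ to $I_\ell$ is a Frobenius-equivariant homomorphism which
factors through $\Zp(1)$. It vanishes if and only if $\varphi(t_\ell)=0$. By
inflation--restriction, the two modules in (i) therefore represent the same
functor on $\LL_r$-modules.

Equivariance means that $\Frob_\ell\,\varphi(t_\ell)=\ell\,\varphi(t_\ell)$. With
$M=Y_m/J_\ell Y_m$, this is the first claim of (ii). For the second,
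$\ell^{-1}\Frob_\ell$ acting on $V$ is the transpose of $\Fr_\ell$ acting on
$V^*(1)$, and $[\Frob_\ell]^{-1}=[\Fr_\ell]$.
\end{proof}

Independently of $m$, choose generators $y_1,\dots,y_g$ of $Y_1$ and a
$(g-2)\times g$ matrix $B_1$ whose rows are relations among them. If $H_1$ has
rank two, then so does $Y_1$, and we take the rows of $B_1$ to be linearly
independent.

Lift the $y_i$ to $Y_m$. By Lemma~\ref{lem:tame}(i) and Nakayama's lemma, these
lifts and the entries of the $t_\ell$, for $\ell\mid m$, generate $Y_m$. Let $B_m$
be the matrix whose rows are the following relations among these generators.
\begin{itemize}
\item[(a)] For each row of $B_1$, a relation whose coefficients at the $y_i$
reduce to that row in $\LL$. It exists by Lemma~\ref{lem:tame}(i).
\item[(b)] For each $\ell\mid m$, three relations which are congruent modulo
$J_\ell$ to $A_\ell t_\ell=0$. They exist by Lemma~\ref{lem:tame}(ii).
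\end{itemize}
We list the $y_i$ and the rows (a) first, and we take the primes in increasing
order for both rows and columns.

For $r\mid m$, let $B_r$ be obtained by projecting $B_m$ to $\LL_r$ and deleting
the three rows and three columns belonging to each $\ell\mid m/r$. For $r=1$ this
returns the matrix $B_1$. By Lemma~\ref{lem:tame}(i), the remaining columns
correspond to generators of $Y_r$, and the remaining rows are relations among
them. There are two more columns than rows.

\begin{defn}
For $a,b\in Y_r$, written as row vectors in these generators, put
\[
z^{(r)}(a,b)=\det\begin{pmatrix}a\\ b\\ B_r\end{pmatrix}\in\LL_r .
\]
\end{defn}

If the row $a$ is a relation, this determinant vanishes: expand along $b$ and
apply Lemma~\ref{lem:minors}. The same holds for $b$. So $z^{(r)}$ is a
well-defined alternating form on $Y_r$, and $z^{(r)}\in\Bid H_r$ by
Lemma~\ref{lem:forms}.

\begin{proposition}\label{prop:ES}
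The elements $z^{(r)}$ satisfy \eqref{eqn:ES} whenever $r\ell\mid m$. The element
$z^{(1)}$ does not depend on $m$, and it is non-zero if $H_1$ has rank two.
\end{proposition}
\begin{proof}
Apply $\pi$ to the square matrix defining $z^{(r\ell)}(a,b)$. By (b), the three
rows belonging to $\ell$ become $A_\ell$ in the columns belonging to $\ell$, and
zero elsewhere. Move these rows and columns to the end. The same permutation is
used for both, so the determinant is unchanged, and
\[
\pi\big(z^{(r\ell)}(a,b)\big)
=\det\begin{pmatrix}\bar a&*\\ \bar b&*\\ B_r&*\\ 0&A_\ell\end{pmatrix}
=P_\ell(\Fr_\ell)\,z^{(r)}(\bar a,\bar b).
\]
Since $Y_{r\ell}\to Y_r$ is surjective, \eqref{eqn:cor} gives \eqref{eqn:ES}.
Finally, the values $z^{(1)}(y_i,y_{i'})$ with $i<i'$ are, up to sign, the maximal
minors of $B_1$. They are not all zero if the rows of $B_1$ are independent.
\end{proof}

\section{Non-triviality}

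\begin{proposition}\label{prop:rank}
Assume \textup{(\textbf{SD})}. Then $H_1$ has rank two, except possibly when
$j=k+1$ and $\epsilon_f\chi(p)=\pm1$.
\end{proposition}
\begin{proof}
The rank is at least two by Lemma~\ref{lem:minors}. Let $\gamma$ be a topological
generator of $\Gamma_1$. The module $H_1/(\gamma-1)H_1$ injects into
$H^1(\QQ,T)$, and its image consists of classes unramified outside $p$. So the
rank of $H_1$ is at most $\dim H^1_{\Fcan}(\QQ,V)$. We have
$H^0(\QQ,V)=H^0(\QQ,V^*(1))=0$, and the Greenberg--Wiles formula (the form of
\cite[(8.7.9)]{NSW} for vector spaces) reads
\begin{multline*}
\dim H^1_{\Fcan}(\QQ,V)-\dim H^1_{\Fcan^*}(\QQ,V^*(1))\\
=\sum_v\big(\dim H^1_{\Fcan}(\QQ_v,V)-\dim H^0(\QQ_v,V)\big).
\end{multline*}
The dual Selmer group vanishes by (\textbf{SD}). The term at $\infty$ is $-1$. At
a finite $v\neq p$ the local condition is the unramified one, and the term is $0$.
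At $p$ there is no condition, and the term is $3+\dim H^0(\Qp,V^*(1))$.

It remains to see that $H^0(\Qp,V^*(1))=0$. Since $a_p(f)=0$, every eigenvalue of
the crystalline Frobenius of $V^*(1)=\Sym^2W_f(j)\otimes\chi^{-1}$ has the form
$\pm\epsilon_f\chi(p)\,p^{k+1-j}$. An invariant vector would give the eigenvalue
$1$, which is possible only in the excluded case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Each $\Bid H_r$ is a finitely generated $\LL$-module, so
$\prod_{r\in\cR}\Bid H_r$ is compact. For $m\in\cR$, consider the collections in
this product which have the chosen $z^{(1)}$ and satisfy \eqref{eqn:ES} whenever
$r\ell\mid m$. They form a closed subset, which is non-empty by
Proposition~\ref{prop:ES} and decreases as $m$ becomes more divisible. Any point
in the intersection of these subsets is a collection as required. The last
assertion is Proposition~\ref{prop:rank}.
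\end{proof}

\section{Kolyvagin primes and exterior squares}

\begin{defn}\label{def:primes}
As in \cite[Definition 3.1]{BL}, exclude the primes dividing $6pNN_\chi$ and a
fixed auxiliary integer, and let $\cP_\chi$ consist of the remaining primes $\ell$
such that
\begin{itemize}
\item[(1)] $\ell\equiv1\pmod p$;
\item[(2)] $T/(\Frob_\ell-1)T$ is free of rank one over $\cO$;
\item[(3)] $\Frob_\ell-1$ is an automorphism of $\Wedge R_f^*(1-j+\chi)$.
\end{itemize}
Define $\cP'_\chi$ in the same way, replacing \textup{(2)} by the condition that
$\overline T/(\Frob_\ell-1)\overline T$ be one-dimensional. Let $\cN_\chi$ and
$\cN'_\chi$ be the corresponding sets of square-free products.
\end{defn}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Deligne's theorem \cite[Th\'eor\`eme 8.2]{De}, the eigenvalues of $\Frob_\ell$
on $V$ have complex absolute value $\ell^{k+2-j}>1$. So $T/(\Frob_\ell-1)T$ is
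finite and $\cN_\chi=\{1\}$. The module $H_1$ is free of rank at least two by
Lemma~\ref{lem:minors}, and hence $\Wedge H_1=\Bid H_1$ is non-zero. Outside the
exceptional case we may take the element $z^{(1)}$ of Theorem~\ref{thm:A}, and in
every case any non-zero element will do.
\end{proof}

\subsection{The obstruction to exterior squares}
We now prove Theorem~\ref{thm:C}, so $\cO=\Zp$. The idea is to find three primes
whose Euler factors have a product vanishing to order exactly three, while every
wedge of norms vanishes to order at least four.

Take $u$ as in $(\Psi_1)$ and put $w=\epsilon_f\chi(u)$, so that
$w^2\not\equiv1\pmod p$. Choose $\beta\in\Zp^\times$ with $\beta^2\chi(u)=1$. By
Lemma~\ref{lem:image}, we can alter the action of an element of $G_\QQ$ on $R_f^*$
by any matrix in $\SL_2(\Zp)$ without changing its action on $\QQ^{\rm ab}$. So,
given $r\in\cR$, $\delta\in\Delta_r$ and $\lambda\in1+p\Zp$, there is
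$g_{\lambda,\delta}\in G_\QQ$ which fixes $\mu_{p^\infty}$ and acts by $u$ on
$\mu_{NN_\chi}$, by $\delta$ on $\QQ(r)$, and by
$\diag(\lambda\beta,\epsilon_f(u)/\lambda\beta)$ on $R_f^*$. It acts on $T$ by
\[
\diag(\lambda^2,\,w,\,\lambda^{-2}w^2)
\]
and on $\Wedge R_f^*(1-j+\chi)$ by $w$. Almost all primes whose Frobenius agrees
with $g_{\lambda,\delta}$ on $R_f^*/p$ and $\mu_{pNN_\chi}$ thus lie in
$\cP'_\chi$. In the same way, some $h\in G_\QQ$ fixes $\mu_{p^\infty}$ and acts by
$u^2$ on $\mu_{NN_\chi}$ and by the scalar $\epsilon_f(u)$ on $R_f^*$. It acts on
$T$ by $w^2$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $z^{(s)}$ is not torsion for some $s\in\cN'_\chi$. Then there are
$a,b\in Y_s$ and a finite order character $\rho$ of $\Delta_s\times\Gamma_1$ with
$\rho(z^{(s)}(a,b))\ne0$. Let $\cO'=\Zp[\rho]$. Choose $n$ so large that
$p^3\rho(z^{(s)}(a,b))\notin p^n\cO'$ and that $\rho|_{\Gamma_1}$ factors through
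$\Gal(\QQ(\mu_{p^n})/\QQ)$.

\emph{Step 1: a coefficient ring with three variables.}
By Chebotarev's theorem, there are distinct primes $q_1,q_2,q_3\in\cP'_\chi$, not
dividing $s$, whose Frobenius agrees with $g_{1+p,1}$ on $R_f^*/p^n$, on
$\mu_{p^nNN_\chi}$ and on $\QQ(s)$. Then $q_i\equiv1\pmod{p^n}$, and
$\rho(P_{q_i}(\Fr_{q_i}))=P_{q_i}(1)$ lies in $p\Zp^\times$. Put $r=sq_1q_2q_3$ and
\[
R=(\cO'/p^n)[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2),\qquad I=(x_1,x_2,x_3),
\]
so that $I^4=0$. Extend $\rho$ to a surjection $\kappa:\LL_r\to R$ which sends a
generator $\delta_i$ of $\Delta_{q_i}$ to $1+x_i$. Lift $a$ and $b$ to $Y_r$. By
\eqref{eqn:ES} and \eqref{eqn:cor}, the constant term of $\kappa(z^{(r)}(a,b))$ is
a unit multiple of $p^3\rho(z^{(s)}(a,b))$. Therefore
\begin{equation}\label{eqn:nonzero}
x_1x_2x_3\,\kappa\big(z^{(r)}(a,b)\big)\ne0 .
\end{equation}

\emph{Step 2: the universal cocycle is surjective.}
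Let $Y=Y_r\otimes_{\LL_r}R$, and let $\xi:G_\QQ\to T(Y)$ be a cocycle representing
the projection $Y_r\to Y$. Let $F$ be the finite Galois extension cut out by
$R_f^*/p^n$, $\mu_{p^nNN_\chi}$ and $\QQ(r)$. Then $G_F$ acts trivially on $T(R)$,
so $\xi|_{G_F}$ is a $G_\QQ$-equivariant homomorphism. We claim that it is
surjective.

By Lemma~\ref{lem:image}, Burnside's theorem and Nakayama's lemma,
$G_{\QQ^{\rm ab}}$ spans $\End_{\Zp}(T)$. The elements $\kappa([g])$ span $R$.
Hence $\Zp[G_\QQ]$ surjects onto $\End_R(T(R))$, and so $\xi(G_F)=T(W)$ for some
$R$-submodule $W$ of $Y$. The class of $\xi$ with coefficients in $T(Y/W)$ is then
inflated from $\Gal(F/\QQ)$. But $h$ is central in this group and $h-1$ is
bijective on $T(Y/W)$, so $H^1(\Gal(F/\QQ),T(Y/W))=0$ by Sah's lemma. By
Proposition~\ref{prop:Y}, the projection $Y_r\to Y/W$ is zero. Thus $W=Y$.

\emph{Step 3: three more primes.}
Put $g_i=g_{1,\delta_i^{-1}}$ for $i=1,2,3$. It acts on $T(R)$ by
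$(1+x_i)\diag(1,w,w^2)$. By Step 2, after multiplying the $g_i$ by elements of
$G_F$, we may assume that the first coordinates of $\xi(g_1)$, $\xi(g_2)$,
$\xi(g_3)$ are the images of $a$, $b$, $a+b$. Choose distinct primes
$\ell_i\in\cP'_\chi$, not dividing $r$, such that $\Frob_{\ell_i}=g_i$ on the
extension of $F$ cut out by $\xi|_{G_F}$. Then $\ell_i\equiv1\pmod{p^n}$ and
\begin{equation}\label{eqn:factor}
\kappa\big(P_{\ell_i}(\Fr_{\ell_i})\big)=\det\big(1-g_i\mid T(R)\big)\in x_iR^\times .
\end{equation}

\emph{Step 4: norms vanish to order two.}
Put $m=r\ell_1\ell_2\ell_3$, and let $c\in H_r$ be a corestriction from $H_m$. For
each $i$, it is the corestriction of a class in
$H_{r\ell_i}=H^1(\QQ(\ell_i),T(\LL_r))$. That class is unramified above $\ell_i$,
while $\QQ(\ell_i)/\QQ$ is totally ramified at $\ell_i$. Locally it is therefore
the restriction of an unramified class over $\QQ_{\ell_i}$. So the localisation of
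$c$ at $\ell_i$ is divisible by $[\QQ(\ell_i):\QQ]$, hence by $p^n$, and it
vanishes in $H^1(\QQ_{\ell_i},T(R))$.

Let $\bar c:Y\to R$ be induced by $\kappa\circ c$. We have shown that
$\bar c(\xi(g_i))\in(g_i-1)T(R)$. Taking first coordinates gives
\[
\bar c(a)\in x_1R,\qquad \bar c(b)\in x_2R,\qquad \bar c(a)+\bar c(b)\in x_3R .
\]
On comparing the coefficients of $x_1$ and $x_2$, we find that $\bar c(a)$ and
$\bar c(b)$ lie in $I^2$.

Now $z^{(m)}$ is a finite sum of wedges of elements of $H_m$. It follows that
\[
\kappa\big((\cor^{\otimes2}_{\QQ(m)/\QQ(r)}z^{(m)})(a,b)\big)\in I^4=0 .
\]
By \eqref{eqn:ES} and \eqref{eqn:factor}, this element is a unit multiple of the
non-zero element \eqref{eqn:nonzero}, a contradiction. So every $z^{(s)}$ is
torsion. As $H_1$ is free, $z^{(1)}=0$.
\end{proof}

\begin{remark}
In the setting of Theorem~\ref{thm:C}, comparison with Theorem~\ref{thm:A} shows
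that $H_r$ is not free of rank two for every $r\in\cN'_\chi$. Thus
\cite[Theorem 3.2]{BL} does not extend to this index set. This also rules out a
tempting shortcut, which is to choose norm-compatible generators of the modules
$\Wedge H_r$ and multiply them by products of Euler factors.
\end{remark}

\begin{thebibliography}{NSW}

\bibitem[BL]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Rank-two Euler systems for
symmetric squares}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8605--8619.
Statements and numbering are those of arXiv:1809.10004.

\bibitem[BLV]{BLV} K.~B\"uy\"ukboduk, A.~Lei and G.~Venkat, \emph{Iwasawa theory
for symmetric squares of non-$p$-ordinary eigenforms}, Doc. Math. \textbf{26}
(2021); arXiv:1807.11517.

\bibitem[BS]{BS} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler,
Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021); arXiv:1612.06187.

\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES
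\textbf{43} (1974), 273--307.

\bibitem[Ko]{Koch} H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Iwasawa theory for the
symmetric square of a modular form}, J. reine angew. Math. \textbf{752} (2019);
arXiv:1512.03678.

\bibitem[Ma]{Maz} B.~Mazur, \emph{Deforming Galois representations}, in: Galois
groups over $\QQ$, Springer, 1989, 385--437.

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math.
Soc. \textbf{168} (2004), no.~799.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of
number fields}, 2nd ed., Springer, 2008.

\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Syst\`emes d'Euler $p$-adiques et th\'eorie
d'Iwasawa}, Ann. Inst. Fourier \textbf{48} (1998), 1231--1307.

\bibitem[Ru1]{Ru96} K.~Rubin, \emph{A Stark conjecture ``over $\ZZ$'' for abelian
$L$-functions with multiple zeros}, Ann. Inst. Fourier \textbf{46} (1996), 33--62.

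\bibitem[Ru2]{Ru00} K.~Rubin, \emph{Euler systems}, Ann. of Math. Studies
\textbf{147}, Princeton University Press, 2000.

\bibitem[SK]{SK} R.~Sakamoto and M.~Kurihara, \emph{Rigidity of Euler systems},
arXiv:2612.45767.

\bibitem[Xu]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image
hypotheses}, arXiv:2612.43967.

\end{thebibliography}
\end{document}
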